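\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}{Fact}[section]
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\g{{\gamma}}
\def\f{{\varphi}}
\def\bP{{\partial P}}
\def\area{\mathop{\rm area}\nolimits}

\title{\bf A Dehn Invariant, Obstructions, and\\
Parameter Counts for\\
Refoldings between Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em refolding\/} cuts a convex polyhedron (a {\em polytope\/}) open to a
polygon and glues that polygon into another polytope. We attach to every
polytope a Hermitian form, analogous to the Dehn invariant. We prove that a
refolding changes this form by at most three terms of a special kind, whatever
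the cuts, the gluing, and the number of vertices.

It follows that, for {\em every\/} polytope $Q$ and {\em every\/} list of $n$
curvatures, the polytopes with those curvatures that share an unfolding with $Q$
form a set of dimension at most $3$, in a space of dimension $2n-6$. This set has
measure zero when $n\ge5$, and the number five cannot be lowered. We give an
explicit prism that shares no unfolding with any Platonic solid, and a linear
lower bound on the length of refolding sequences with rational curvatures.
Finally, no polygon folds edge-to-edge to two different Platonic solids, and no
unfolding of one along rational directions folds to another. We do not settle the
Platonic question for unrestricted polygons.
\end{abstract}

\tableofcontents

\section{Introduction}

Demaine, Demaine, Lubiw, and O'Rourke~\cite{DDLO00} counted the polytopes that
fold from a given polygon, and the polygons that unfold from a given polytope. We
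study the two operations in succession. If a polygon $P$ folds to both $Q_0$ and
$Q_1$, it is a {\em common unfolding}, and we say that $Q_0$ {\em refolds\/} to
$Q_1$. Cuts may run anywhere on the surface, and two polytopes are always scaled
to equal area before they are compared. The two gluings are {\em edge-to-edge\/}
(compare~\cite{LO96}) if $\bP$ can be divided into finitely many straight edges,
with angles of $\pi$ allowed, so that each gluing matches whole edges with whole
edges. In general no such division exists.

For a fixed polygon, \cite{DDLO00} traces the continuous freedom in folding to a
bounded number of ``rolling belts.'' Refolding looks far less constrained,
because the cuts can be bent at will. Indeed, every polytope refolds to some
other polytope~\cite{DDI13}. Any two {\em tetramonohedra\/} (tetrahedra with all
curvatures $\pi$) refold to each other, and any two Platonic solids are joined by
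$O(1)$ refoldings~\cite{DDD23}. Whether a single refolding can join two Platonic
solids has been asked since 1998; see~\cite{DO07,DK26}. The cube does refold to
almost regular tetrahedra~\cite{SHU11}.

Obstructions have been scarce. No edge unfolding of another Platonic solid folds
to the regular tetrahedron~\cite{HU10}, and certain pairs of doubly covered
triangles have no small common unfolding~\cite{ADKU22}. The closest work to ours
is that of Demaine and Kamata~\cite{DK26}, who recently found the first pairs
with no common unfolding at all. Their hypotheses concern the curvatures of both
polytopes. They hold for almost every choice of curvatures, but fail for special
ones, in particular whenever either polytope is a Platonic solid. One of the
hypotheses serves to force the gluings to be edge-to-edge. We make no assumption
on the curvatures, and our main task is to control gluings that are not
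edge-to-edge.

We address three questions:
\begin{enumerate}
\item To how many polytopes with prescribed curvatures does a given polytope
refold?
\item How many refoldings does it take to get from one polytope to another?
\item Does any Platonic solid refold to another?
\end{enumerate}
Table~\ref{tab:results} lists what we prove. Our answer to the first question
holds without restriction. Our answers to the other two are partial.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & General gluings & Edge-to-edge \\ \hline\hline
Refoldings of $Q$ with given curvatures & dimension $\le3$ & countably many \\ \hline
Steps needed, with rational curvatures & $\Omega(n)$ & no sequence \\ \hline
Two Platonic solids & none in rational directions & none \\ \hline
\end{tabular}
\caption{Summary of results. The rows refer to Theorems~\ref{thm:three},
\ref{thm:steps}, and~\ref{thm:platonic}. The second row is a worst case over
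polytopes of $n$ vertices.}
\label{tab:results}
\end{table}

The method adapts several known ideas. Applying a discontinuous linear map to a
figure goes back to Dehn. Our invariant is a version, twisted by rotations, of
the $J$-invariant of Kenyon and Smillie~\cite{KS00}. Its change under refolding
is a relative of the Sah--Arnoux--Fathi invariant of an interval
exchange~\cite{Arn81}, and we evaluate it with the intersection form of a train
track~\cite{PH92}. We also use Thurston's signature theorem~\cite{Thu98}.
Computing one signed area from both cut trees, and balancing angles between the
trees, are ideas from~\cite{DK26}.

Section~\ref{sec:area} defines the invariant, and Section~\ref{sec:two} proves
the central result, Theorem~\ref{thm:main}. Section~\ref{sec:count} treats the
first two questions and Section~\ref{sec:regular} the third. Simplicity of the
polygon is never used, so the obstructions also apply to overlapping unfoldings.

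\section{Virtual Area}
\label{sec:area}

We identify a polytope with its surface, a flat sphere with cone points, and we
count doubly covered convex polygons as polytopes. By Aleksandrov's
theorem~\cite{Ale05}, this loses no information. The {\em curvature\/} $\g(x)$ is
$2\pi$ minus the total angle at $x$. It is positive at the vertices, zero
elsewhere, and sums to $4\pi$. The plane is $\C$, and
$a\wedge b={\rm Im}(\bar ab)$.

\subsection{Cut Trees and Frames}

We use the following standard properties of a folding; see
\cite[Secs.~2--3]{DDLO00}.

\begin{fact}
\label{fact:tree}
Let $f:P\to Q$ fold a polygon $P$ to a polytope $Q$. Then $T=f(\bP)$ is a finite
polygonal tree containing the vertices of $Q$. A point $x\in T$ of degree $d$ is
the image of exactly $d$ points of $\bP$, whose interior angles sum to
$2\pi-\g(x)$. If $\bP$ is drawn as a circle, chords joining glued intervals do
not cross.
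\end{fact}

Throughout, $K$ is a subfield of $\C$ closed under complex conjugation. It is
{\em admissible\/} for $Q$ if it contains $e^{i\g(v)}$ for every vertex $v$. A
{\em $K$-motion\/} is a map $z\mapsto\zeta z+c$ with $\zeta\in K$, $|\zeta|=1$,
and $c\in\C$.

Lay a small flat disk of $Q$ in the plane, and continue this chart along all
paths that avoid the vertices. We call the resulting family of charts a
{\em frame}. A loop around $v$ rotates a chart by $\pm\g(v)$, and such loops
generate all loops. So when $K$ is admissible, two charts of a frame at the same
point differ by a $K$-motion. An unfolding $P\subset\C$ determines a frame and an
orientation of $Q$. In particular, the two copies in $\bP$ of a straight cut
differ by a $K$-motion.

\subsection{Definition and Invariance}

Let $Q$ be framed and $K$ admissible. Regard $\C$ as a vector space over $K$, and
let $\f:\C\to\C$ be any $K$-linear map. For a cyclic list of points, put
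\[
\area_\f(p_1,\ldots,p_k)=\frac12\sum_j\f(p_j)\wedge\f(p_{j+1}).
\]
This number is unchanged by $K$-motions, because
$\f(\zeta z+c)=\zeta\f(z)+\f(c)$. But $\f$ need not preserve collinearity, so
inserting a point in the middle of an edge can change it.

A {\em subdivision\/} of $Q$ is a finite connected graph drawn on $Q$, with
geodesic arcs, whose nodes include all the vertices. Each face is a flat disk.
Develop it in the frame, and list counterclockwise all the nodes along its
boundary. The {\em virtual area\/} $A_Q(\f)$ is the sum of $\area_\f$ over the
faces.

\begin{lemma}
\label{lem:inv}
$A_Q(\f)$ does not depend on the subdivision.
\end{lemma}
\begin{pf}
Two subdivisions have a common refinement, obtained by overlaying them. It can be
reached from either one by inserting nodes into arcs, and then adding arcs one at
a time while keeping the graph connected.

Inserting a node $c$ into an arc $ab$ adds $\area_\f(a,c,b)$ on one side of the
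arc. On the other side it adds the value for the reversed triple, moved by a
$K$-motion. These cancel. Adding an arc inside a face adds one term for each
direction of that arc, in the same chart, and these cancel too.
\end{pf}

Thus $A_Q$ is a Hermitian form on the complex vector space of $K$-linear maps.
Its value at the identity map is the ordinary area.

\subsection{Periods}

A {\em period\/} of a framed polytope is the displacement vector of the
development of a path from a vertex to a vertex. Let $V(Q)\subset\C$ be the
$K$-span of the periods, and call its dimension over $K$ the {\em rank\/} of $Q$.
Changing the frame only multiplies $V(Q)$ by a unit complex number, so the rank
depends only on $Q$ and $K$.

Triangulate $Q$ geodesically, with nodes at its $n$ vertices, and develop each
triangle. The edge vectors satisfy linear equations with coefficients in $K$. The
three edges of a triangle sum to zero, and the two copies of an edge differ by a
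fixed factor.

\begin{fact}[Thurston {\cite[Sec.~3]{Thu98}}]
\label{fact:thurston}
The solution space of these equations has complex dimension $n-2$. It gives local
coordinates for the framed polytopes with the same curvatures as $Q$. The total
signed area of the triangles is a Hermitian form $H$ on this space, with one
positive and $n-3$ negative directions.
\end{fact}

We may take $n-2$ of the edge vectors as coordinates $z=(z_1,\ldots,z_{n-2})$,
the others being $K$-linear combinations of them. Every path between vertices can
be deformed to run along edges, so the $z_j$ span $V(Q)$. Since $\f$ respects
$K$-linear combinations,
\begin{equation}
\label{eq:H}
A_Q(\f)=H(\f(z)),\qquad\mbox{where }\f(z)=(\f(z_1),\ldots,\f(z_{n-2})).
\end{equation}
For a list $\g$ of $n$ curvatures, let $M(\g)$ be the space of polytopes with
those curvatures, up to similarity. Its local coordinates are the ratios of the
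$z_j$, so its real dimension is $2n-6$. ``Measure zero'' refers to these
coordinates.

\section{Comparing Two Gluings}
\label{sec:two}

In this section $f_0:P\to Q_0$ and $f_1:P\to Q_1$ are two foldings of one
polygon, with cut trees $T_0$ and $T_1$. The field $K$ is admissible for both,
and $A_s$ is the virtual area of $Q_s$ in the frame given by $P$.

\subsection{The Gluing Graph}

Let $X\subset\bP$ consist of the vertices of $P$, together with every point that
$f_0$ or $f_1$ sends to a polytope vertex or to a tree point of degree other than
$2$. For $s=0,1$, let $X_s$ consist of $X$ and all points glued to a point of $X$
by $f_s$. These sets are finite. With $f_s(X_s)$ as its nodes, $T_s$ is a
subdivision of $Q_s$ with the single face $P$. By Lemma~\ref{lem:inv},
\begin{equation}
\label{eq:Xs}
A_s(\f)=\area_\f(X_s),
\end{equation}
where $X_s$ is listed in boundary order.

The set $Y=X_0\cap X_1$ contains $X$, so it divides $\bP$ into straight
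{\em segments}. Each segment is divided by $X_0$ into {\em $0$-pieces\/} and by
$X_1$ into {\em $1$-pieces}. Every arc of $T_s$ is the image of two $s$-pieces.

Draw $\bP$ as the equator of a sphere. For each arc of $T_0$, join its two pieces
by a chord in the southern hemisphere. Do the same for $T_1$ in the northern
hemisphere. By Fact~\ref{fact:tree} the chords do not cross. They divide the
hemisphere of $T_s$ into {\em regions}, one for each node $x$ of $T_s$. The
region of $x$ is bounded by $\deg x$ chords, and it contains the points of $X_s$
that map to $x$.

Now slide together all the chord ends on each segment, keeping their order in
each hemisphere. The result is a graph $G$ drawn on the sphere, with one node per
segment. We call it the {\em gluing graph}. It may be disconnected. Each face of
$G$ is a union of regions, and a northern and a southern region meet across the
equator exactly when they share a point of $Y$. The {\em length\/} of a face is
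the number of sides of arcs that bound it.

\begin{lemma}
\label{lem:odd}
At most eight faces of $G$ have odd length.
\end{lemma}
\begin{pf}
Let $F$ be a face. Let $N_s$ be the set of nodes of $T_s$ whose regions lie in
$F$, and let $\g(N_s)$ be their total curvature in $Q_s$. The length of $F$ is
$\sum_{x\in N_0}\deg x+\sum_{x\in N_1}\deg x$.

Write $\theta(p)$ for the interior angle of $P$ at $p$. The points that $f_s$
maps to $N_s$ are those of $Y\cap F$, together with some points outside $Y$, at
which $\theta=\pi$. So Fact~\ref{fact:tree} gives, for both $s=0$ and $s=1$,
\[
\sum_{p\in Y\cap F}(\theta(p)-\pi)=\sum_{x\in N_s}\bigl(2\pi-\g(x)-\pi\deg x\bigr).
\]
Subtracting the two equations shows that $\g(N_0)-\g(N_1)$ is congruent, modulo
$2\pi$, to $\pi$ times the length of $F$. If the length is odd, then
$\g(N_0)+\g(N_1)\ge\pi$, because curvatures are nonnegative. The two polytopes
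together have curvature $8\pi$.
\end{pf}

\subsection{An Alternating Form of Small Rank}

A real weighting of the arcs of $G$ is {\em balanced\/} if, at every node, the
northern and southern weights have the same sum. For example, weighting each arc
by the length of its pieces is balanced. At each node, number the northern arcs
in the direction of $\bP$, and likewise the southern arcs. For balanced $v$ and
$w$, define
\[
\Omega(v,w)=\frac12\sum_{\rm nodes}\Bigl[\;\sum_{i<j\ {\rm north}}(v_iw_j-v_jw_i)
\;-\sum_{i<j\ {\rm south}}(v_iw_j-v_jw_i)\Bigr].
\]

\begin{lemma}
\label{lem:rank}
The alternating form $\Omega$ has rank at most $6$.
\end{lemma}
\begin{pf}
The number of odd faces is even, since the face lengths sum to twice the number
of arcs. Let $S$ be the double cover of the sphere branched at one point in each
odd face. By Lemma~\ref{lem:odd}, $S$ has genus at most $3$, or is a pair of
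spheres. Hence $\dim H_1(S;\R)\le6$.

The length of a cycle of $G$ has the same parity as the number of odd faces on
one side of it. So a closed walk in $G$ lifts to a closed walk only if its length
is even, and the lifted graph $\tilde G\subset S$ is bipartite. Call its two
classes of nodes {\em up\/} and {\em down}. At an up node, direct the southern
arcs inward and the northern arcs outward. At a down node, do the reverse. Every
arc stays in one hemisphere and joins the two classes, so its two ends agree on
its direction. A balanced weighting $v$ therefore lifts to a real $1$-cycle
$\tilde v$ on $S$.

To find the intersection number $\tilde v\cdot\tilde w$, push $\tilde w$ slightly
to its left. Crossings occur only near nodes. At a node, number the incoming arcs
from left to right, and likewise the outgoing arcs. The displaced $j$th incoming
arc crosses the incoming arcs with $i<j$. The same holds for outgoing arcs, with
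the opposite sign. So, up to one overall sign,
\[
\tilde v\cdot\tilde w=\sum_{{\rm nodes\ of}\ \tilde G}
\Bigl[\;\sum_{i<j\ {\rm in}}v_iw_j-\sum_{i<j\ {\rm out}}v_iw_j\Bigr].
\]
The intersection number is antisymmetric, so we may replace each $v_iw_j$ by
$\frac12(v_iw_j-v_jw_i)$. Changing a node from up to down exchanges in with out
and also left with right, which leaves its term unchanged. Each node of $G$ has
two lifts, so $\tilde v\cdot\tilde w=\pm2\,\Omega(v,w)$. Thus $\Omega$ factors
through $H_1(S;\R)$.
\end{pf}

\subsection{The Three-Term Bound}

\begin{theorem}
\label{thm:main}
Let $P$ be a common unfolding of $Q_0$ and $Q_1$, and let $K$ be admissible for
both. There are $g\le3$ pairs of complex numbers $(a_j,b_j)$ such that
\begin{equation}
\label{eq:main}
A_1(\f)-A_0(\f)=\sum_{j=1}^g\f(a_j)\wedge\f(b_j)
\end{equation}
for every $K$-linear map $\f$. For each $j$, the numbers $a_j$ and $b_j$ are real
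multiples of one and the same edge vector of $P$. If the gluings are
edge-to-edge, we may take $g=0$.
\end{theorem}
\begin{pf}
Suppose first that the gluings are edge-to-edge, with division points $E$. Then
both $A_0(\f)$ and $A_1(\f)$ equal $\area_\f(E)$, by Lemma~\ref{lem:inv}.

In general, dividing a segment into pieces with vectors $e_1,\ldots,e_k$ adds
$\frac12\sum_{i<j}\f(e_i)\wedge\f(e_j)$ to $\area_\f$. Both $X_0$ and $X_1$ arise
from $Y$ by such divisions. So Eq.~\eqref{eq:Xs} gives
\begin{equation}
\label{eq:defect}
A_1(\f)-A_0(\f)=\frac12\sum_{\rm segments}\Bigl[\;\sum_{i<j,\ 1\mbox{\scriptsize-pieces}}
\f(e_i)\wedge\f(e_j)\;-\sum_{i<j,\ 0\mbox{\scriptsize-pieces}}\f(e_i)\wedge\f(e_j)\Bigr].
\end{equation}

Consider one connected component $C$ of $G$, and let $u$ be the unit direction of
one of its segments. Glued pieces differ by a $K$-motion. Hence each segment of
$C$ has direction $\zeta u$ for some $\zeta\in K$ with $|\zeta|=1$. Let $\ell$ be
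the weighting of $C$ by lengths, and give each arc of $C$ the complex weight
$w=\f(u\ell)$. Because $\f$ is additive, ${\rm Re}\,w$ and ${\rm Im}\,w$ are
balanced. For two pieces of the same segment,
\[
\f(e_i)\wedge\f(e_j)=(\zeta w_i)\wedge(\zeta w_j)
={\rm Re}\,w_i\;{\rm Im}\,w_j-{\rm Re}\,w_j\;{\rm Im}\,w_i .
\]
So $C$ contributes $\Omega({\rm Re}\,w,{\rm Im}\,w)$ to Eq.~\eqref{eq:defect}.

Let $2g_C$ be the rank of $\Omega$ on the balanced weightings of $C$. Both
$\Omega$ and the balance conditions have rational coefficients. Hence there are
$g_C$ pairs of linear functionals $\lambda_j,\mu_j$, with rational coefficients,
such that on these weightings
\[
\Omega(v,v')=\sum_j\bigl(\lambda_j(v)\mu_j(v')-\mu_j(v)\lambda_j(v')\bigr).
\]
The contribution of $C$ is therefore
\[
\sum_j\lambda_j(w)\wedge\mu_j(w)
=\sum_j\f\bigl(u\lambda_j(\ell)\bigr)\wedge\f\bigl(u\mu_j(\ell)\bigr).
\]
Take $a_j=u\lambda_j(\ell)$ and $b_j=u\mu_j(\ell)$, which are real multiples of
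$u$ and do not depend on $\f$. Different components are orthogonal under
$\Omega$, so their ranks add. Lemma~\ref{lem:rank} gives $\sum_Cg_C\le3$.
\end{pf}

When $\f$ is the identity, every term on the right of Eq.~\eqref{eq:main}
vanishes, and the theorem says only that the areas agree. The other choices of
$\f$ carry the new information.

\section{Counting Refoldings}
\label{sec:count}

We now play the small right side of Eq.~\eqref{eq:main} against the many negative
directions in Fact~\ref{fact:thurston}.

\subsection{Few New Periods}

Keep the setting of Theorem~\ref{thm:main}. Let $\mathcal A$ be the common area.
Let $z$ and $H$ be the coordinates and area form of $Q_1$. Put $V_s=V(Q_s)$ and
$W=V_0+V_1$, and let
\[
m=\dim_K W/V_0 .
\]
Let $\Phi$ be the complex vector space of $K$-linear maps $\f:W\to\C$ that act on
$V_0$ as multiplication by some complex number $t(\f)$. It has dimension $m+1$
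and contains the inclusion map $\eta$. A member of $\Phi$ is determined by
$t(\f)$ and $\f(z)$. We extend all members to $\C$ by composing with one fixed
$K$-linear projection of $\C$ onto $W$.

\begin{lemma}
\label{lem:m}
The form $A_1-A_0$ is negative definite on an $m$-dimensional subspace $N$ of
$\Phi$. Consequently $m\le g\le3$.
\end{lemma}
\begin{pf}
By Eq.~\eqref{eq:H}, for $\f\in\Phi$ we have
\[
A_1(\f)-A_0(\f)=H(\f(z))-|t(\f)|^2\mathcal A .
\]
Let $N$ consist of the $\f\in\Phi$ for which $\f(z)$ is $H$-orthogonal to $z$.
This is one linear condition, and $\eta$ fails it because $H(z)=\mathcal A>0$. So
$\dim N=m$. By Fact~\ref{fact:thurston}, $H$ is negative definite on the
orthogonal complement of $z$. Hence the displayed quantity is negative on $N$
unless $\f(z)=0$ and $t(\f)=0$, that is, unless $\f=0$.

If $m>g$, some nonzero $\f\in N$ satisfies $\f(a_1)=\cdots=\f(a_g)=0$. Then
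Eq.~\eqref{eq:main} gives $A_1(\f)-A_0(\f)=0$, a contradiction.
\end{pf}

\subsection{Upper Bound: Three Parameters}

\begin{theorem}
\label{thm:three}
Let $Q_0$ be any polytope and $\g$ any list of curvatures. The members of $M(\g)$
that have a common unfolding with $Q_0$ are covered by countably many smooth
images of manifolds of dimension at most $3$. Only countably many of them have a
common unfolding with $Q_0$ whose gluings are edge-to-edge.
\end{theorem}
\begin{pf}
Let $K$ be generated by the numbers $e^{i\theta}$, where $\theta$ ranges over the
curvatures of $Q_0$ and the entries of $\g$. This field is countable. Fix a frame
of $Q_0$. Given a common unfolding $P$ of $Q_0$ and some $Q_1\in M(\g)$, place
$P$ so that it induces this frame. Then $V_0$ is the same for all $P$. The
polytope $Q_1$ receives coordinates $z\in\C^{n-2}$, in one of countably many
coordinate systems. It suffices to place $z$ in one of countably many manifolds
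of dimension at most $3$.

Let $U=\{\f(z):\f\in\Phi,\ t(\f)=1\}$. This is a complex affine space of
dimension $m$ that contains $z$. It is the solution set of the relations
$\sum_jk_jz_j=v$, with $k_j\in K$ and $v\in V_0$, that $z$ satisfies. Finitely
many of these relations suffice, so only countably many spaces $U$ occur. By
Lemma~\ref{lem:m} there are three cases.

\begin{description}
\item[Case $m\le1$.]
Here $U$ itself has real dimension at most $2$. If the gluings are edge-to-edge,
then $m=g=0$ and $U$ is a point. This proves the last claim of the theorem.

\item[Case $m=2$.]
By its signature, $H$ does not vanish identically on any complex plane. So
$H=\mathcal A$ is a nontrivial polynomial equation on $U\cong\R^4$. Its solution
set contains $z$ and is a finite union of manifolds of dimension at most $3$.

\item[Case $m=3$.]
Now $g=3$, and no pair $(a_j,b_j)$ is $(0,0)$, since we could drop such a pair
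and contradict Lemma~\ref{lem:m}. On $\C^6$ consider the Hermitian form
$h=\sum_{j=1}^3x_j\wedge y_j$, which has signature $(3,3)$. Put
\[
\Psi\f=(\f(a_1),\f(b_1),\f(a_2),\f(b_2),\f(a_3),\f(b_3)).
\]
Eq.~\eqref{eq:main} says that $A_1-A_0$ is the pullback of $h$ under $\Psi$. So
$\Psi(N)$ is a negative definite subspace of dimension $3$, and its orthogonal
complement is positive definite. Therefore:
\begin{equation}
\label{eq:null}
\mbox{if $h(\xi)=0$ and $\xi$ is orthogonal to $\Psi(N)$, then $\xi=0$.}
\end{equation}

First we show that all $a_j$ and $b_j$ lie in $W$. If a $K$-linear map
$\f:\C\to\C$ vanishes on $W$, it is orthogonal under $A_1-A_0$ to every map,
including itself. So $\Psi\f=0$ by~\eqref{eq:null}. A vector killed by all such
maps lies in $W$.

Thus each $a_j$ and $b_j$ is a $K$-linear function of $z$ plus an element of
$V_0$. It follows that
\begin{equation}
\label{eq:three}
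\f(a_j)\wedge\f(b_j)=0,\qquad j=1,2,3,
\end{equation}
are three real polynomial equations in the point $\f(z)\in U$, and that only
countably many such systems occur. The point $z=\eta(z)$ is a solution, because
$a_j$ and $b_j$ are parallel.

It remains to show that the three gradients are independent at $z$. Let
$\xi_j\in\C^6$ have $(a_j,b_j)$ in its $j$th pair of coordinates and zeros
elsewhere. The $\xi_j$ are linearly independent and mutually orthogonal. They
satisfy $h(\xi_j)=0$, and their sum is $\Psi\eta$. The tangent directions of $U$
correspond to the $\f\in\Phi$ with $t(\f)=0$. In such a direction, the $j$th
equation has derivative $2\,{\rm Re}\,h(\xi_j,\Psi\f)$.

Suppose a real combination of the gradients vanishes, and let $\xi$ be the same
combination of the $\xi_j$. The tangent directions form a complex subspace, so
$h(\xi,\Psi\f)=0$ whenever $t(\f)=0$. Also $h(\xi,\Psi\eta)=0$ and $h(\xi)=0$.
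Hence $\xi$ is orthogonal to $\Psi(\Phi)$, which contains $\Psi(N)$.
By~\eqref{eq:null}, $\xi=0$, so the combination is trivial.

Thus $z$ is a regular solution of~\eqref{eq:three} in $U\cong\R^6$. The regular
solutions form a manifold of dimension $3$.
\end{description}
\end{pf}

Since $M(\g)$ has dimension $2n-6$, we obtain:

\begin{cor}
\label{cor:five}
For every polytope $Q_0$ and every list $\g$ of $n\ge5$ curvatures, almost every
polytope in $M(\g)$ has no common unfolding with $Q_0$.
\end{cor}

The corollary is false for $n=4$, because any two tetramonohedra have a common
unfolding~\cite{DDD23}. We recall why. A tetramonohedron has arbitrarily long
simple closed geodesics. Slitting it along the two segments that are parallel to
such a geodesic and join the vertices in pairs leaves a cylinder. Given two
tetramonohedra of area $\mathcal A$, choose such cylinders with circumferences
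$a$ and $b$ satisfying $ab\ge\mathcal A$. A parallelogram with side lengths $a$
and $b$ and area $\mathcal A$ rolls up into either cylinder.

\subsection{Lower Bound: Number of Refoldings}

Lemma~\ref{lem:m}, applied in both directions, has the following consequence.

\begin{cor}
\label{cor:rank}
Over any field admissible for both polytopes, a refolding changes the rank by at
most $3$. An edge-to-edge refolding does not change it.
\end{cor}

This yields explicit examples. Say that a polytope has {\em rational
curvatures\/} if they are all rational multiples of $\pi$. For $N\ge2$, fix an
odd prime $p>N$. Let $\Pi_N$ be the right prism of height $1$ over the centrally
symmetric equiangular $2N$-gon whose first $N$ sides have lengths
$2^{1/p},2^{2/p},\ldots,2^{N/p}$. It has $n=4N$ vertices, each of curvature
$\pi/N$.

\begin{theorem}
\label{thm:steps}
The octagonal prism $\Pi_4$ has no common unfolding with any Platonic solid. In
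general, a sequence of refoldings from $\Pi_N$ to a Platonic solid, through
polytopes with rational curvatures, has at least $N/3=n/12$ steps. No such
sequence consists only of edge-to-edge refoldings.
\end{theorem}
\begin{pf}
Let $K$ be the field generated by all roots of unity. It is admissible for every
polytope with rational curvatures. In a developed Platonic solid, every edge
vector is a root of unity times a fixed one, so the rank is $1$.

For a suitable frame of $\Pi_N$, every edge vector is a root of unity times one
of $1,2^{1/p},\ldots,2^{N/p}$, and these numbers span $V(\Pi_N)$. Every subfield
of $K$ is normal over $\mathbb Q$, but the field generated by one root of $x^p-2$
is not. So $x^p-2$ has no root in $K$, and since $p$ is prime, it is irreducible
over $K$. Hence $\Pi_N$ has rank $N+1$. Now apply Corollary~\ref{cor:rank}.
\end{pf}

The same argument works for any countable set of permitted curvatures. Over the
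corresponding countable field, almost every member of $M(\g)$ has rank $n-2$,
while a tetramonohedron has rank at most $2$. So almost every member needs at
least $(n-4)/3$ steps to reach a tetramonohedron. We leave open whether the
number of steps is unbounded when the intermediate curvatures are arbitrary.

\section{Refolding Regular Polytopes}
\label{sec:regular}

The Platonic solids have small rank, so Corollary~\ref{cor:rank} does not
separate them. Here we use the other part of Theorem~\ref{thm:main}, that $a_j$
and $b_j$ are parallel to an edge of $P$.

Let $Q$ be a Platonic solid with $p$-gonal faces, and let $K$ contain
$\zeta_p=e^{2\pi i/p}$. Then $K$ is admissible. If $e$ is one developed edge
vector, all the others lie in $Ke$. So $V(Q)=Ke$, and $\f$ acts on each developed
face as a similarity of ratio $\f(e)/e$. Therefore
\begin{equation}
\label{eq:alpha}
A_Q(\f)=\alpha\,|\f(e)|^2,
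\end{equation}
where $\alpha$ is the area of the solid with unit edges, listed in
Table~\ref{tab:alpha}.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & tetrahedron & octahedron & icosahedron & cube & dodecahedron \\ \hline\hline
$p$ & $3$ & $3$ & $3$ & $4$ & $5$ \\ \hline
$\alpha$ & $3\cot\frac\pi3$ & $6\cot\frac\pi3$ & $15\cot\frac\pi3$
 & $6\cot\frac\pi4$ & $15\cot\frac\pi5$ \\[2pt] \hline
\end{tabular}
\caption{Areas of the Platonic solids with unit edges.}
\label{tab:alpha}
\end{table}

For two distinct Platonic solids, we choose $K$ as follows. If both have
triangular faces, let $K={\mathbb Q}(\zeta_3)$. Otherwise, let $K$ be generated
by all roots of unity.

\begin{lemma}
\label{lem:norm}
The ratio $\alpha_0/\alpha_1$ of two distinct Platonic solids is not of the form
$|x|^2$ with $x\in K$.
\end{lemma}
\begin{pf}
If both solids have triangular faces, the ratio or its inverse is $2$, $5$, or
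$5/2$. The primes $2$ and $5$ remain prime in ${\mathbb Z}[\zeta_3]$, so each has
even exponent in every nonzero $|x|^2$.

Otherwise the faces are $p$-gons and $q$-gons with $p$ and $q$ coprime. Since
$\cot(\pi/p)=i(\zeta_p+1)/(\zeta_p-1)$, the ratio is a positive rational multiple
of
\[
\frac{\zeta_p+1}{\zeta_p-1}\cdot\frac{\zeta_q-1}{\zeta_q+1}.
\]
Some automorphism of $K$ inverts $\zeta_p$ and fixes $\zeta_q$, and it sends the
ratio to its negative. But every automorphism of $K$ commutes with complex
conjugation, and so sends $|x|^2$ to a nonnegative number.
\end{pf}

Say that an unfolding of a Platonic solid is cut along {\em rational
directions\/} if every edge of the polygon is parallel to a nonzero period of
that solid. This includes edge unfoldings, unfoldings along arbitrarily fine
square or triangular grids aligned with the edges, and all cuts along geodesics
between vertices.

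\begin{theorem}
\label{thm:platonic}
A polygon $P$ does not fold to two distinct Platonic solids in any of the
following cases:
\begin{enumerate}
\item The two gluings are edge-to-edge.
\item One of the two solids is cut along rational directions.
\item The solids have faces of different shapes, and all angles of $P$ are
rational multiples of $\pi$.
\end{enumerate}
In cases~2 and~3 the gluings need not be edge-to-edge.
\end{theorem}
\begin{pf}
Suppose $P$ folds to both, and let $e_0$ and $e_1$ be developed edge vectors of
the two solids. Take the pairs $(a_j,b_j)$ of Theorem~\ref{thm:main}. We claim
that there is a complex number $u\neq0$ such that each pair lies on a line
$k_ju\R$, with $k_j\in K$. In case~1 there are no pairs. In case~2, take for $u$
the edge vector of the solid in question, whose periods all lie in $Ku$. In
case~3, take for $u$ any edge vector of $P$, and recall that $K$ contains all
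roots of unity.

Let $F=K\cap\R$, and choose a purely imaginary $\delta\neq0$ in $K$. Then
$K=F+\delta F$ and $\delta^2\in F$. For any $F$-linear map $\psi:\R\to F$, the
formula
\[
\f\bigl(u(r+\delta r')\bigr)=\psi(r)+\delta\psi(r'),\qquad r,r'\in\R,
\]
defines a $K$-linear map $\f:\C\to K$. Choose $\psi$ so that $\f(e_0)\neq0$.

The map $\f$ sends the line $k_ju\R$ into the line $k_j\R$. So
$\f(a_j)\wedge\f(b_j)=0$ for every $j$, and Eq.~\eqref{eq:main} gives
$A_0(\f)=A_1(\f)$. By Eq.~\eqref{eq:alpha},
\[
\alpha_0/\alpha_1=|\f(e_1)/\f(e_0)|^2 .
\]
The quotient $\f(e_1)/\f(e_0)$ lies in $K$, contradicting Lemma~\ref{lem:norm}.
\end{pf}

Case~2 extends the result of Horiyama and Uehara~\cite{HU10} to all ten pairs of
solids and to a much larger class of cuts. By case~3, no polygon with rational
angles folds to both the cube and the regular tetrahedron.

The proof also shows what a common unfolding of two Platonic solids would have to
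look like. It would need at least two terms in Eq.~\eqref{eq:main}, along edge
directions that do not differ by a factor from $K$. This mechanism does occur for
tetramonohedra, in the parallelogram of Section~\ref{sec:count}. We do not know
whether it can occur for the cube and the regular tetrahedron.

\begin{thebibliography}{DDLO00}

\bibitem[ADKU22]{ADKU22}
E.~Arseneva, E.~D. Demaine, T.~Kamata, and R.~Uehara.
Discretization to prove the nonexistence of ``small'' common unfoldings between
polyhedra. In {\em Proc. 34th Canad. Conf. Comput. Geom.}, 2022.

\bibitem[Ale05]{Ale05}
A.~D. Alexandrov. {\em Convex Polyhedra}. Springer, 2005.

\bibitem[Arn81]{Arn81}
P.~Arnoux. \'Echanges d'intervalles et flots sur les surfaces.
In {\em Th\'eorie ergodique}, Monogr. Enseign. Math.~29, 1981.

\bibitem[DDD$^+$23]{DDD23}
E.~D. Demaine, M.~L. Demaine, J.~Diomidova, T.~Kamata, R.~Uehara, and
H.~A. Zhang. Any Platonic solid can transform to another by $O(1)$ refoldings.
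{\em Comput. Geom.}, 113, 2023.

\bibitem[DDI$^+$13]{DDI13}
E.~D. Demaine, M.~L. Demaine, J.~Itoh, A.~Lubiw, C.~Nara, and J.~O'Rourke.
Refold rigidity of convex polyhedra. {\em Comput. Geom.}, 46, 2013.

\bibitem[DDLO00]{DDLO00}
E.~D. Demaine, M.~L. Demaine, A.~Lubiw, and J.~O'Rourke.
Examples, counterexamples, and enumeration results for foldings and unfoldings
between polygons and polytopes. arXiv:cs/0007019, 2000.

\bibitem[DK26]{DK26}
E.~D. Demaine and T.~Kamata.
Almost all pairs of convex polyhedra have no common unfolding.
arXiv:2612.05415, 2026.

\bibitem[DO07]{DO07}
E.~D. Demaine and J.~O'Rourke. {\em Geometric Folding Algorithms: Linkages,
Origami, Polyhedra}. Cambridge University Press, 2007.

\bibitem[HU10]{HU10}
T.~Horiyama and R.~Uehara.
Nonexistence of common edge developments of regular tetrahedron and other
Platonic solids. In {\em Proc. China--Japan Joint Conf. on Computational
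Geometry, Graphs and Applications}, 2010.

\bibitem[KS00]{KS00}
R.~Kenyon and J.~Smillie. Billiards on rational-angled triangles.
{\em Comment. Math. Helv.}, 75, 2000.

\bibitem[LO96]{LO96}
A.~Lubiw and J.~O'Rourke. When can a polygon fold to a polytope?
Technical Report 048, Smith College, 1996.

\bibitem[PH92]{PH92}
R.~C. Penner and J.~L. Harer. {\em Combinatorics of Train Tracks}.
Princeton University Press, 1992.

\bibitem[SHU11]{SHU11}
T.~Shirakawa, T.~Horiyama, and R.~Uehara.
Construction of common unfolding of a regular tetrahedron and a cube.
In {\em Proc. 27th European Workshop Comput. Geom.}, 2011.

\bibitem[Thu98]{Thu98}
W.~P. Thurston. Shapes of polyhedra and triangulations of the sphere.
{\em Geom. Topol. Monogr.}, 1:511--549, 1998.

\end{thebibliography}

\end{document}
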